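\documentclass[preprint,aps,prl]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Exact Wilson ratio of the spin anisotropic multichannel Kondo model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $k>2$ channels the XXZ Kondo model has two leading irrelevant operators, so its Wilson ratio $R$ depends on the anisotropy. We show that a Ward identity for a non-local spin current fixes their relative weight. This gives $R$ in closed form for every $k$ and every anisotropy in the scaling limit, and contradicts a conjecture of Bortz and Kl\"umper. It also locates the sign change of the leading resistivity correction. For XYZ exchange, $R$ is non-universal even when $k=1$ or $2$. At large $k$ the XYZ flow is a Painlev\'e VI equation, a pole of whose solution determines the three Wilson ratios. They are not algebraic functions of the couplings.
\end{abstract}
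\maketitle

A spin $1/2$ impurity coupled to $k\ge2$ channels of conduction electrons is overscreened and flows to a non-Fermi liquid fixed point \cite{NB,BA}. Affleck and Ludwig (AL) described this point by boundary conformal field theory (BCFT) \cite{AL}. For $k>2$ they found $C_{imp}\sim T^{2\Delta}$ and $\chi_{imp}\sim T^{2\Delta-1}$, with $\Delta=2/(k+2)$. For isotropic exchange a single operator produces both terms, and the Wilson ratio
\begin{equation}
R=\frac{4\pi^2}{3}\lim_{T\to0}\frac{T\chi_{imp}}{C_{imp}}
\qquad\text{equals}\qquad R_0=\frac{(k+2)^2(k+4)}{36}.
\label{R0}
\end{equation}

Exchange anisotropy does not destabilize the fixed point \cite{ALPC}. For $k=2$, the Emery-Kivelson (EK) solution \cite{EK} gives $R=8/3$ for XXZ exchange as well \cite{SG}. For $k>2$, Ye \cite{Ye} showed that XXZ exchange allows two leading irrelevant operators, as had been seen for $k=4$ \cite{FG}. Their coefficients $\alpha_1,\alpha_2$ enter $C_{imp}$ and $\chi_{imp}$ differently. Thus $R$ varies with the anisotropy, and it vanishes on the EK line. The dependence of $\alpha_1,\alpha_2$ on the bare coupling was left open.

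The XXZ model has since been studied by several exact methods. The EK line was analysed in Ref.~\cite{Tsvelik}, and the $T=0$ magnetization was obtained in Ref.~\cite{FS}. Thermodynamic Bethe ansatz equations were derived in Refs.~\cite{Schl,ZCJA,BK}. They give the exponents for all $k$, and $R$ for $k=2$. For $k>2$, Bortz and Kl\"umper \cite{BK} studied $R$ numerically. They conjectured that the anisotropy enters only through the factor that rescales the magnetic field, as it does for $k=2$ and for exact screening. The partition function has also been related to an ordinary differential equation (ODE) \cite{Luk,Wu}. To our knowledge no formula for $R$ at $k>2$ has been derived. The question is a physical one, since the proposed realizations are anisotropic \cite{CZ} and the three channel fixed point has been observed \cite{Ift}.

In this paper we determine $R$. Let $\delta_+$ be the phase shift produced by the longitudinal exchange, and put $\xi=1-2k\delta_+/\pi$. Spin flips are relevant for $|\xi|<1$. The isotropic model is the limit $\xi\to1$, and the EK line is $\xi=0$. In the scaling limit (small transverse exchange at fixed $\xi$) we find, for all $k>2$,
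\begin{equation}
\frac{\alpha_2}{\alpha_1}=\frac{(k+4)\,\xi}{2(1+\xi^2)},\qquad
\boxed{\,R=R_0\,\frac{6k\xi^2}{P}\,},\qquad
P=6k\xi^2+(k-2)(1-\xi^2)^2 .
\label{main}
\end{equation}
We also obtain the relative amplitude of the resistivity correction. We then treat XYZ exchange, at weak coupling for any $k$ and at finite $k\lambda_a$ for large $k$.

The derivation of Eq.~(\ref{main}) is field theoretic. Like Refs.~\cite{AL,Ye}, it takes the AL fixed point and its operator content as given. It uses neither the Bethe ansatz nor the ODE. The tool is a non-local current of the kind introduced by Bernard and LeClair \cite{BL}. The quantum group structure of the anisotropic Kondo problem \cite{FLS}, and the idea of constraining infrared operators by conservation laws \cite{LS,FS}, are also due to earlier work.

We set $v_F=1$ and use left movers on the full line:
\begin{equation}
H=H_0+\sum_{a}\lambda_a J^a(0)S^a+h\Big(\int\frac{dx}{2\pi}J^z(x)+S^z\Big).
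\label{H}
\end{equation}
Here $H_0$ describes the free electrons and $J^a$ is their $\widehat{SU}_k(2)$ spin current. Components are labelled by $x,y,z$ or $1,2,3$. Until the XYZ sections, $\lambda_x=\lambda_y=\lambda_\perp$.

{\em Weak coupling analysis}:
Write $J^3=i\sqrt{k/2}\,\partial\Phi$ and $J^\pm=\sqrt k\,\Psi_\pm e^{\pm i\sqrt{2/k}\,\Phi}$, where $\Psi_\pm$ are $Z_k$ parafermions. The EK transformation removes $\lambda_z$, and a shift of $J^3$ removes the bulk field. The standard result is \cite{FGN,FS,ZCJA}
\begin{equation}
H=H_0+\lambda\,[S^-V_+(0)+S^+V_-(0)]+\xi hS^z,\qquad
V_\pm=\sqrt k\,\Psi_\pm e^{\pm i\xi\sqrt{2/k}\,\Phi},
\label{HEK}
\end{equation}
with $\lambda\propto\lambda_\perp$. The dimension of $V_\pm$ is $1-\nu$, where $\nu=(1-\xi^2)/k$. For $k>2$ we have $0<\nu\le1/3$.

Set $h=0$ and $z=\tau+ix$. The expansion in $\lambda$ involves the time ordered correlators
\begin{equation}
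\Big\langle{\rm T}\prod_iV_{e_i}(z_i)\Big\rangle
=\Big\langle\prod_iJ^{e_i}(z_i)\Big\rangle\prod_{\tau_i>\tau_j}(z_i-z_j)^{-2\nu e_ie_j},
\qquad e_i=\pm .
\label{gas}
\end{equation}
The current correlator is a rational function, and the powers take their principal values.

Insert $V_+(z)$ at $x\ne0$, and let $\tau$ increase through the time of a vertex $V_e$. Equation (\ref{gas}) is then multiplied by $e^{-2\pi i\nu e\,{\rm sgn}\,x}$. At the same instant $S^z$ changes by $-e$. The two discontinuities cancel in
\begin{equation}
{\cal V}(z)=e^{-2\pi i\nu\,{\rm sgn}(x)\,S^z(\tau)}\,V_+(z).
\end{equation}
Hence ${\cal V}$ is holomorphic on each side of the impurity, to all orders in $\lambda$. Its jump across the impurity is $-4i\sin(\pi\nu)S^zV_+$. The same operator appears in the equation of motion $\partial_\tau S^+=[H,S^+]=-2\lambda S^zV_+$. Therefore
\begin{equation}
{\cal V}(\tau+i0)-{\cal V}(\tau-i0)=\frac{2i\sin\pi\nu}{\lambda}\,\partial_\tau S^+ .
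\label{ward}
\end{equation}
This identity takes the place of the conservation of transverse spin.

We must check that collisions of $n\ge1$ vertices with the insertion add no term to Eq.~(\ref{ward}). By dimension counting \cite{Zam}, a term that survives removal of the cutoff has the form $\lambda^nX$, where $X$ carries one unit of total spin and has dimension at most $1-(n+1)\nu$. There are three families of candidates:
\begin{itemize}
\item $S^+$ times a neutral field, with dimensions $0,1,2,\dots$;
\item $1$ or $S^z$ times a field with the charge of $V_+$, with dimension $\ge1-\nu$;
\item $S^-$ times a field with twice that charge, with dimension $\ge2-4\nu$.
\end{itemize}
Since $\nu<1/2$, only $X=S^+$ qualifies. Now the expansion is invariant under $z\to-z$, $S^z\to-S^z$, with $S^\pm$ and $V_\pm$ fixed. Both sides of Eq.~(\ref{ward}) are odd under this reflection, while $S^+$ is even. So this term is absent too, and Eq.~(\ref{ward}) is exact.

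{\em Intermediate coupling analysis}:
At the AL fixed point the spin currents ${\cal J}^a$ are continuous across $x=0$. The boundary operators belong to the tower of the identity and to that of a spin 1 primary $\phi^a$ of dimension $\Delta$. Our conventions are
\begin{equation}
[{\cal J}^a_n,{\cal J}^b_m]=i\epsilon^{abc}{\cal J}^c_{n+m}+\tfrac k2n\,\delta^{ab}\delta_{n+m,0},
\qquad {\cal J}^a_0\phi^b=i\epsilon^{abc}\phi^c .
\label{KM}
\end{equation}
The leading perturbation allowed by the $O(2)$ symmetry is
\begin{equation}
O=g_\perp({\cal J}^1_{-1}\phi^1+{\cal J}^2_{-1}\phi^2)+g_z\,{\cal J}^3_{-1}\phi^3
=g_\perp\vec{\cal J}_{-1}\!\cdot\vec\phi+b\,{\cal J}^3_{-1}\phi^3,
\end{equation}
where $b=g_z-g_\perp$. It is a Virasoro primary of dimension $1+\Delta$. From Eq.~(\ref{KM}), ${\cal J}^a_1O=m_a\phi^a$ (no sum), with
\begin{equation}
m_z=\tfrac{k+4}{2}g_\perp+\tfrac k2b,\qquad m_\perp=m_z-\tfrac{k-2}{2}b .
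\label{m}
\end{equation}
The squared norm of $O$ is
\begin{equation}
{\cal N}=2g_\perp m_\perp+g_zm_z=\frac{2m_z^2+(k-2)(k+4)g_\perp^2}{k}.
\label{norm}
\end{equation}
The parameters of Ref.~\cite{Ye} are $\alpha_1=4g_\perp/3k$ and $\alpha_2=2m_z/3k$.

The field $h$ couples to a conserved charge. It is removed by shifting ${\cal J}^3$, which changes $O$ into $O-hm_z\phi^3$. Second order perturbation theory then gives $C_{imp}\propto{\cal N}\,T^{2\Delta}$ and $\chi_{imp}\propto m_z^2\,T^{2\Delta-1}$, with constants that depend only on $k$ \cite{AL,Ye}. Normalizing by Eq.~(\ref{R0}) at $b=0$,
\begin{equation}
R=\frac{(k+2)^2}{6}\,\frac{m_z^2}{\cal N}.
\label{Rm}
\end{equation}

We now impose Eq.~(\ref{ward}). Because ${\cal V}$ is chiral, its two boundary values are the incoming and outgoing fields. The identity can therefore be expanded at low energy, and it says that the jump of ${\cal V}$ is a total derivative at every order.

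On each side, ${\cal V}$ is a constant times the field $V_+$ built from the currents ${\cal J}^a$. The two constants are equal, since otherwise the jump would contain $V_+$ itself, which is not a derivative. As $O$ is neutral, the product
\begin{equation}
V_+(z)\,O(0)=\frac{C_2}{z^2}+\frac{C_1}{z}+\cdots
\end{equation}
is single valued. At first order in $O$ the jump is thus a closed contour integral, proportional to $C_1-\partial C_2$. This is of order $T_K^{-\Delta}$, where $T_K$ is the Kondo scale. Higher orders in $O$, and all other irrelevant operators, carry higher powers of $1/T_K$.

It follows that $C_1$ is the derivative of a field with the charge of $V_+$ and dimension $\Delta-\nu$. There is only one such field, which we call $\sigma$. It is $\phi^+=\phi^1+i\phi^2$ with its boson charge changed from $1$ to $\xi$. The Ward identity therefore requires
\begin{equation}
C_1\propto\partial\sigma .
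\label{cond}
\end{equation}

To evaluate this condition, identify the states of boson charge $\xi$ with those of charge $1$, from which they differ only in the zero mode. Put $\eta=2(\xi-1)/k$. On neutral states,
\begin{equation}
V_+(z)=\exp\Big(\eta\sum_{n>0}\frac{z^n}{n}{\cal J}^3_{-n}\Big)\,{\cal J}^+(z)\,
\exp\Big(-\eta\sum_{n>0}\frac{z^{-n}}{n}{\cal J}^3_{n}\Big),
\end{equation}
and $\partial\sigma=(L_{-1}+\eta{\cal J}^3_{-1})\phi^+$. Collecting the coefficient of $1/z$,
\begin{equation}
C_1={\cal J}^+_0O+\eta\,{\cal J}^3_{-1}{\cal J}^+_1O
-\eta\,({\cal J}^+_{-1}+\eta\,{\cal J}^3_{-1}{\cal J}^+_0)\,{\cal J}^3_1O .
\end{equation}
Let $A={\cal J}^+_{-1}\phi^3$ and $B={\cal J}^3_{-1}\phi^+$. Equation (\ref{KM}) and the Sugawara formula give
\begin{equation}
{\cal J}^+_0\phi^3=-\phi^+,\qquad {\cal J}^+_0O=-b(A+B),\qquad L_{-1}\phi^+=\Delta(B-A).
\end{equation}
Hence
\begin{align}
C_1&=-(b+\eta m_z)\,A+(-b+\eta m_\perp+\eta^2m_z)\,B,\nonumber\\
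\partial\sigma&=-\Delta A+(\Delta+\eta)B .
\label{AB}
\end{align}
The inner products are $\langle A|A\rangle=\langle B|B\rangle=k$ and $\langle A|B\rangle=-2$, so the Gram determinant is $k^2-4$.

{\em $k>2$ case}:
Here $A$ and $B$ are independent, and Eq.~(\ref{cond}) reads
\begin{equation}
(b+\eta m_z)(\Delta+\eta)=\Delta(-b+\eta m_\perp+\eta^2m_z).
\end{equation}
Insert $m_\perp$ from Eq.~(\ref{m}) and use $1-\Delta=k\Delta/2$. This gives $(2+k\eta)b+\frac k2\eta^2m_z=0$, that is,
\begin{equation}
k\xi\,b+(1-\xi)^2m_z=0 .
\label{key}
\end{equation}
At $\xi=1$ we recover isotropy, $b=0$. At $\xi=0$ we recover the decoupling of the field on the EK line, $m_z=0$. The general solution of Eqs.~(\ref{m}) and (\ref{key}) has one amplitude $g$:
\begin{equation}
g_\perp=g(1+\xi^2),\qquad m_z=(k+4)g\,\xi,\qquad b=-\tfrac{k+4}{k}\,g(1-\xi)^2 .
\label{sol}
\end{equation}
For $\xi\ne0$ this amplitude is nonzero, because the exact $T=0$ magnetization has a nonzero $h^{2/k}$ term \cite{FS}. Equation (\ref{norm}) becomes ${\cal N}=(k+4)g^2P/k$. Substituting in Eq.~(\ref{Rm}) gives Eq.~(\ref{main}).

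Thus $R$ increases monotonically from $0$ to $R_0$ as $\xi^2$ goes from $0$ to $1$. For three channels,
\begin{equation}
R=\frac{175\,\xi^2}{2(1+16\xi^2+\xi^4)} .
\end{equation}
By Eq.~(\ref{HEK}), $\xi^2$ is the value of $4T\chi_{imp}$ at $T\gg T_K$. So Eq.~(\ref{main}) relates the high and low temperature thermodynamics with no free parameter.

If the field acts on the impurity alone, the ratio is $R/\xi^2=6kR_0/P$. It tends to the finite value $6kR_0/(k-2)$ on the EK line. A mere rescaling of the field would give $R_0/\xi^2$, which diverges there. The conjecture of Ref.~\cite{BK}, whose anisotropy parameter is $\gamma=\pi\nu$, therefore fails for every $k>2$. For the values plotted in that work ($k=5$, $\xi^2\ge0.6$) the two expressions differ by less than $3\%$.

The leading resistivity correction $\delta\rho\sim T^\Delta$ is first order in the singlet part of $O$ \cite{ALres,Ye}. By Eq.~(\ref{sol}) its coefficient is
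\begin{equation}
g_\perp+\frac b3=\frac{2g}{3k}\big[(k-2)(1+\xi^2)+(k+4)\xi\big].
\end{equation}
Eliminating $g$, we obtain
\begin{equation}
\frac{(\delta\rho)^2/C_{imp}}{[(\delta\rho)^2/C_{imp}]_{\rm isotropic}}
=\frac{2\,[(k-2)(1+\xi^2)+(k+4)\xi]^2}{3kP}.
\end{equation}
The bracket has a zero in $-1<\xi<0$ exactly when $3\le k\le7$, and $\delta\rho$ changes sign there. For $k=3$ the zero is at $\xi=(3\sqrt5-7)/2$, beyond the EK line.

The ODE correspondence provides an independent check. It asserts \cite{Luk,Wu} that the impurity partition function is a Stokes multiplier of
\begin{equation}
\psi''(w)=\Big[\kappa^2e^{2w}(1-e^{-2\nu w})^k-\Big(\frac{\xi h}{2\pi T}\Big)^2\Big]\psi(w),
\qquad\kappa\propto T_K/T .
\end{equation}
At low $T$ the multiplier is controlled by the zero at $w=0$. Define $Y=w+O(w^2)$ by
\begin{equation}
Y^kY'^2\propto e^{2w}(1-e^{-2\nu w})^k\propto w^k\exp\big[(1+\xi^2)w+\tfrac{k}{6}\nu^2w^2+\cdots\big].
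\end{equation}
In the variable $Y$ the $\kappa^2$ term is a pure power. The rest of the potential equals $\frac12\{Y,w\}-(\xi h/2\pi T)^2$ at $Y=0$, where the Schwarzian derivative is
\begin{equation}
\{Y,w\}\big|_{0}=\frac{k\nu^2}{k+6}-\frac{3(1+\xi^2)^2}{(k+4)(k+6)}=-\frac{2P}{k(k+4)(k+6)} .
\end{equation}
Rescaling $Y$ by $\kappa^{-\Delta}$ shows that the leading singular part of the free energy is
\begin{equation}
\delta f_{imp}\propto T^{1+2\Delta}\Big[\frac{P}{k(k+4)(k+6)}+\Big(\frac{\xi h}{2\pi T}\Big)^2\Big].
\end{equation}
Since $2\Delta(1+2\Delta)=4(k+6)/(k+2)^2$, this reproduces Eq.~(\ref{main}) for all $k$ and $\xi$. A second check, at large $k$, is given below.

{\em $k=2$ case}:
Now $A+B$ is a null state, and the two operators in $O$ are proportional. No constraint is needed. Equations (\ref{norm}) and (\ref{Rm}) give $R=8/3$ for $\xi\ne0$, in agreement with Eq.~(\ref{main}) and Refs.~\cite{SG,Ye,ZCJA}.

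{\em XYZ case, weak coupling}:
Let the three $\lambda_a$ be positive, and let $R_a$ be the Wilson ratio for a uniform field along the axis $a$. Shifting $J^a$ turns this field into a local one, $h_a=(1-k\lambda_a/2)h$. With $(a,b,c)$ a permutation of $(1,2,3)$, the known scaling equations are \cite{VZ,CZ}
\begin{equation}
\frac{d\lambda_a}{dl}=\lambda_b\lambda_c-\frac k4\lambda_a(\lambda_b^2+\lambda_c^2),\qquad
\frac{d\ln h_a}{dl}=-\frac k4(\lambda_b^2+\lambda_c^2).
\label{RG}
\end{equation}
These are the leading terms at small coupling for any $k$. They become exact as $k\to\infty$ at fixed $k\lambda_a$.

Take bare couplings of a common small order $\bar\lambda$. By Eq.~(\ref{RG}), the running uniform field $\tilde h_a=h_a/(1-k\lambda_a/2)$ obeys
\begin{equation}
\frac{d\ln\tilde h_a}{dl}=-\frac k4(\lambda_b-\lambda_c)^2\,[1+O(\lambda(l))].
\label{htilde}
\end{equation}
The factor $(\lambda_b-\lambda_c)^2$ persists at higher orders. Indeed the right side is symmetric in $b,c$, and it vanishes when the field couples to a conserved charge.

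At one loop, $\lambda_a^2(l)=\lambda_a^2+s$ with $ds=2\lambda_1(l)\lambda_2(l)\lambda_3(l)\,dl$ \cite{Kogan}. Stop the flow at a small fixed coupling. There the model is isotropic up to $O(\bar\lambda^2)$, so only the renormalization of $\tilde h_a$ affects $R_a$ at first order. Integrating Eq.~(\ref{htilde}),
\begin{equation}
\frac{R_a}{R_{\rm isotropic}}=1-\frac k4\int_0^\infty
\frac{\big(\sqrt{\lambda_b^2+s}-\sqrt{\lambda_c^2+s}\,\big)^2\,ds}
{\sqrt{(\lambda_1^2+s)(\lambda_2^2+s)(\lambda_3^2+s)}}+O(\bar\lambda^2).
\end{equation}
The integral is of order $\bar\lambda$ and is positive whenever $\lambda_b\ne\lambda_c$.

This holds for $k=1$ and $k=2$ as well, where Ref.~\cite{Ye} inferred a universal $R$ for general anisotropy. The operator counting there is correct at $h=0$. However, a field that does not couple to a conserved charge also generates a boundary term $h\phi^a$ (or $h{\cal J}^a$ for $k=1$) with an independent coefficient.

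{\em XYZ case, large $k$}:
Put $u_a=k\lambda_a/2$ and $U_a=u_a^2$, and let a dot denote $(k/2)\,d/dl$. Then
\begin{equation}
\dot u_a=u_bu_c-\tfrac12u_a(U_b+U_c),\qquad \dot U_a-\dot U_b=-U_c\,(U_a-U_b).
\label{flow}
\end{equation}
Consider bare couplings in the basin of the fixed point $u_a=1$, and write $\varepsilon_a=1-u_a(l)$.

To leading order in $1/k$ the three perturbations $J^aS^a$ are orthogonal and have equal norm. Hence $C_{imp}\propto\sum_a\varepsilon_a^2$ and $T\chi_{imp}\propto(h_a/h)^2$, both evaluated at the scale $T$. In the isotropic model $h_a/h=\varepsilon_a$, which fixes the constant in $R_a$. By Eqs.~(\ref{RG}) and (\ref{flow}), $h_a^2$ is proportional to $(U_a-U_b)(U_a-U_c)$ along the flow. Therefore
\begin{equation}
\frac{R_a}{R_0}=\frac{12\,(1-u_a)^2}{(U_a-U_b)(U_a-U_c)}\bigg|_{\rm bare}\;
\lim_{l\to\infty}\frac{(\varepsilon_a-\varepsilon_b)(\varepsilon_a-\varepsilon_c)}
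{\varepsilon_1^2+\varepsilon_2^2+\varepsilon_3^2}.
\label{Rlarge}
\end{equation}

For $u_1=u_2=u_\perp$ the trajectories are the conics
\begin{equation}
u_3^2-u_\perp^2=E\,(1-u_3),\qquad E={\rm const}.
\label{conic}
\end{equation}
On them $\varepsilon_\perp/\varepsilon_3\to1+E/2$, so $R_z/R_0=6/[2+(E+2)^2]$. In the scaling limit $u_\perp\to0$ and $u_3=1-\xi$, which gives $E+2=\xi+1/\xi$. This is the large $k$ limit of Eq.~(\ref{main}).

For three distinct $U_a$, define
\begin{equation}
D=U_2-U_1,\qquad t=\frac{U_3-U_1}{D},\qquad y=-\frac{U_1}{D},\qquad p=\frac{D}{u_1u_2u_3},
\end{equation}
and $F=y(y-1)(y-t)$. Then $(u_1u_2u_3)^2=-D^3F$ and $\sum_{a<b}U_aU_b=D^2\partial_yF$. Equation (\ref{flow}) gives $\dot t=Dt(t-1)$, so $t$ is monotonic, and
\begin{equation}
t(t-1)\frac{dy}{dt}=2Fp+y(y-1),\qquad
t(t-1)\frac{dp}{dt}=-p^2\partial_yF-(2y-1)p .
\label{PVI}
\end{equation}
These are Hamilton's equations for $[Fp^2+y(y-1)p]/[t(t-1)]$. This is Okamoto's Hamiltonian \cite{Oka} for Painlev\'e VI, with standard parameters $(\alpha,\beta,\gamma,\delta)=(\frac12,0,0,\frac12)$.

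As the fixed point is approached, $D\to0$ exponentially and $t$ tends to a finite value $t_*\neq0,1$. This is the first pole of $y(t)$ along the flow:
\begin{equation}
y=\frac{t_*(t_*-1)}{t-t_*}+y_0+\cdots .
\label{pole}
\end{equation}
By definition $t_*=\lim(\varepsilon_1-\varepsilon_3)/(\varepsilon_1-\varepsilon_2)$. Let $r=\lim\varepsilon_1/(\varepsilon_1-\varepsilon_2)$. Expanding $Fp=-y^2u_2u_3/u_1^3$ in the $\varepsilon_a$ turns Eq.~(\ref{PVI}) into $t(t-1)y'=-y^2+(r+t_*)y+O(1)$. Comparison with Eq.~(\ref{pole}) gives
\begin{equation}
\varepsilon_1:\varepsilon_2:\varepsilon_3\to r:(r-1):(r-t_*),\qquad r=2y_0-3t_*+1 .
\end{equation}
With Eq.~(\ref{Rlarge}), the pole data $t_*$ and $y_0$ determine all three Wilson ratios.

Finally we prove that no algebraic formula like Eq.~(\ref{main}) exists here. The limit in Eq.~(\ref{Rlarge}) is a non-constant invariant of the flow. If it were algebraic, some coefficient of its minimal polynomial would be a non-constant rational invariant $N/M$, with $N$ and $M$ coprime polynomials. Then $\dot N=KN$ and $\dot M=KM$ for one polynomial $K$.

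Put $u_\pm=u_1\pm u_2$. Near the axis $u_\pm=0$, $\dot u_3$ is quadratic in $u_\pm$, and $\dot u_\pm\simeq\omega_\pm u_\pm$ with $\omega_\pm=\pm u_3-u_3^2/2$. The polynomials $\omega_\pm$ are linearly independent. So for any nonzero polynomial $G$ with $\dot G=KG$, the part of lowest degree in $u_\pm$ is a single monomial $G_0(u_3)u_+^mu_-^n$. Its exponents are fixed by $K|_{\rm axis}=m\omega_++n\omega_-$.

The plane $u_-=0$ is invariant, and at least one of $N,M$ does not vanish identically on it. The same argument within this plane forces $n=0$, and likewise $m=0$. Hence no nonzero $G$ vanishes identically on the axis. In particular, $N/M$ restricts there to a rational function $f(u_3)$.

A generic conic (\ref{conic}) is irreducible, so $N/M$ is constant on it. It meets the axis at two points with $1/u_3+1/u_3'=1$, and thus $f(u_3)=f(u_3')$. The symmetry $(u_2,u_3)\to-(u_2,u_3)$ gives conics in the plane $u_+=0$, and with them the same equality for $1/u_3+1/u_3'=-1$. So $f$ is a periodic rational function of $1/u_3$, and must be a constant $f_0$. Then $G=N-f_0M$ vanishes on the axis and is therefore zero, a contradiction. The large $k$ Wilson ratios of the XYZ model are thus transcendental functions of the bare couplings. The XYZ problem at finite $k$ and finite coupling remains open.

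\begin{thebibliography}{99}
\bibitem{NB} P. Nozi\`eres and A. Blandin, J. Phys. (Paris) {\bf 41}, 193 (1980).
\bibitem{BA} N. Andrei and C. Destri, Phys. Rev. Lett. {\bf 52}, 364 (1984); A. M. Tsvelick and P. B. Wiegmann, Z. Phys. B {\bf 54}, 201 (1984).
\bibitem{AL} I. Affleck and A. W. W. Ludwig, Nucl. Phys. B {\bf 360}, 641 (1991).
\bibitem{ALPC} I. Affleck, A. W. W. Ludwig, H.-B. Pang and D. L. Cox, Phys. Rev. B {\bf 45}, 7918 (1992).
\bibitem{EK} V. J. Emery and S. Kivelson, Phys. Rev. B {\bf 46}, 10812 (1992).
\bibitem{SG} A. M. Sengupta and A. Georges, Phys. Rev. B {\bf 49}, 10020 (1994).
\bibitem{Ye} J. Ye, arXiv:cond-mat/9510047.
\bibitem{FG} M. Fabrizio and A. O. Gogolin, Phys. Rev. B {\bf 50}, 17732 (1994).
\bibitem{Tsvelik} A. M. Tsvelik, arXiv:cond-mat/9502081.
\bibitem{FS} P. Fendley and H. Saleur, arXiv:cond-mat/9809259.
\bibitem{Schl} P. Schlottmann, Phys. Rev. Lett. {\bf 84}, 1559 (2000).
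\bibitem{ZCJA} G. Zar\'and, T. Costi, A. Jerez and N. Andrei, arXiv:cond-mat/0110204.
\bibitem{BK} M. Bortz and A. Kl\"umper, arXiv:cond-mat/0409755.
\bibitem{Luk} S. L. Lukyanov, arXiv:hep-th/0606155; G. A. Kotousov and S. L. Lukyanov, JHEP {\bf 09} (2021) 201.
\bibitem{Wu} J. Wu, arXiv:2106.07792.
\bibitem{CZ} D. L. Cox and A. Zawadowski, Adv. Phys. {\bf 47}, 599 (1998).
\bibitem{Ift} Z. Iftikhar {\em et al.}, Science {\bf 360}, 1315 (2018).
\bibitem{BL} D. Bernard and A. LeClair, Commun. Math. Phys. {\bf 142}, 99 (1991).
\bibitem{FLS} P. Fendley, F. Lesage and H. Saleur, J. Stat. Phys. {\bf 85}, 211 (1996).
\bibitem{LS} F. Lesage and H. Saleur, Nucl. Phys. B {\bf 546}, 585 (1999).
\bibitem{FGN} M. Fabrizio, A. O. Gogolin and P. Nozi\`eres, arXiv:cond-mat/9412118.
\bibitem{Zam} A. B. Zamolodchikov, Adv. Stud. Pure Math. {\bf 19}, 641 (1989).
\bibitem{ALres} I. Affleck and A. W. W. Ludwig, Phys. Rev. B {\bf 48}, 7297 (1993).
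\bibitem{VZ} K. Vlad\'ar and A. Zawadowski, Phys. Rev. B {\bf 28}, 1582 (1983). For the large $k$ expansion see J. Gan, N. Andrei and P. Coleman, Phys. Rev. Lett. {\bf 70}, 686 (1993).
\bibitem{Kogan} The one loop flow is integrated in elliptic functions by E. Kogan, K. Noda and S. Yunoki, arXiv:1702.01611.
\bibitem{Oka} K. Okamoto, Ann. Mat. Pura Appl. {\bf 146}, 337 (1987).
\end{thebibliography}
\end{document}
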